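\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\CJ}{\mathscr{J}}
\newcommand{\CH}{\mathcal{H}}
\let\eps\varepsilon

\begin{document}

\title{The typical structure of hypergraphs without linear cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$-uniform linear $k$-cycle $C^r_k$ is obtained from a graph cycle of length $k$ by adding $r-2$ new vertices to each edge. For all fixed $r,k\ge3$, we describe the structure of almost every $C^r_k$-free $r$-uniform hypergraph on $n$ vertices, and we determine the number of these hypergraphs up to a factor of $1+o(1)$. For example, if $k=2\ell+1$, then almost all of them have $\ell$ vertices that meet every edge, and their number is $(1+o(1))\binom n\ell 2^{\ex_r(n,C^r_k)}$. Previously, only the logarithm of this number was known asymptotically.
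\end{abstract}
\maketitle

\section{Introduction}
The enumeration of structures avoiding a fixed configuration often proceeds in three stages. One first finds the order of magnitude of the logarithm of their number, then the asymptotics of this logarithm, and finally the asymptotics of the number itself. The last stage usually requires a description of a typical structure; the classical example is the theorem of Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} that almost all triangle-free graphs are bipartite. Here, we carry out this last stage for hypergraphs without a linear cycle of given length.

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a finite vertex set. Given an $r$-graph $H$, let $\Forb_r(n,H)$ be the family of $r$-graphs on $[n]=\{1,\dots,n\}$ with no copy of $H$, and let $\ex_r(n,H)$ be the largest number of edges in a member of this family. The \emph{linear cycle} $C^r_k$ is formed from a graph cycle of length $k$ by giving each edge $r-2$ new vertices of its own. Throughout, $r,k\ge3$ are fixed, and we write
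\[
\ell=\left\lfloor\frac{k-1}2\right\rfloor\qquad\text{and}\qquad \Phi=\binom nr-\binom{n-\ell}r,
\]
so that $\Phi=(\ell+o(1))\binom n{r-1}$ counts the $r$-sets meeting a fixed $\ell$-set. By theorems of Frankl and F\"uredi~\cite{FF}, F\"uredi and Jiang~\cite{FJ} and Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, for large $n$ we have
\begin{equation}\label{turan}
\ex_r(n,C^r_k)=\Phi+\begin{cases}0&\text{if $k$ is odd,}\\ \binom{n-\ell-2}{r-2}&\text{if $k$ is even and $(r,k)\ne(3,4)$,}\\ \Theta(n)&\text{if $(r,k)=(3,4)$.}\end{cases}
\end{equation}

Mubayi and Wang~\cite{MW} conjectured that $|\Forb_r(n,C^r_k)|=2^{O(n^{r-1})}$. Following partial results in~\cite{MW} and by Han and Kohayakawa~\cite{HK}, this was proved by Balogh, Narayanan and Skokan~\cite{BNS}, who asked whether in fact
\begin{equation}\label{logasym}
|\Forb_r(n,C^r_k)|=2^{(1+o(1))\ex_r(n,C^r_k)}.
\end{equation}
Jiang and Longbrake~\cite{JL} proved~\eqref{logasym} for $r\ge5$, and Balogh, Garcia and Methuku~\cite{BGM} recently proved it for all $r,k\ge3$.

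The estimate~\eqref{logasym} leaves a factor of $2^{o(n^{r-1})}$ undetermined, and our aim is to remove it. Call an $r$-graph \emph{residual} if
\begin{enumerate}
\item $k$ is odd and it has no edges, or
\item $k=4$ and no two of its edges share exactly one vertex, or
\item $k\ge6$ is even and any two of its edges share at least two vertices.
\end{enumerate}
Let $M(m)=M_{r,k}(m)$ be the number of residual $r$-graphs on $[m]$, and let $G-L$ denote the result of deleting from $G$ a vertex set $L$ and all edges meeting it. Our main result is the following.

\begin{theorem}\label{main}
For all $r,k\ge3$, there is a $c>0$ such that all but an $O(2^{-cn^{r-2}})$ proportion of the $r$-graphs $G\in\Forb_r(n,C^r_k)$ have a set $L$ of $\ell$ vertices for which $G-L$ is residual. Moreover,
\[
|\Forb_r(n,C^r_k)|=\left(1+O\big(2^{-cn^{r-2}}\big)\right)\binom n\ell 2^{\Phi}M(n-\ell).
\]
\end{theorem}

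Evaluating $M$ gives explicit formulae.

\begin{theorem}\label{explicit}
For all $r,k\ge3$ with $(r,k)\neq(3,4)$, we have
\[
|\Forb_r(n,C^r_k)|=(1+o(1))\,2^{\ex_r(n,C^r_k)}\times\begin{cases}\binom n\ell&\text{if $k$ is odd,}\\[2pt] \binom n\ell\binom n2&\text{if $k$ is even.}\end{cases}
\]
In the remaining case,
\[
|\Forb_3(n,C^3_4)|=(1+o(1))\,n!\,a_{n-1}2^{\binom{n-1}2}=n^{(1+o(1))n}\,2^{\ex_3(n,C^3_4)},
\]
where $\sum_m a_mz^m=\exp(z^2e^z/2+z-z^2/2-z^3/3+5z^4/24)$.
\end{theorem}

To prove Theorem~\ref{main}, we approximate almost all $C^r_k$-free $r$-graphs by subgraphs of a few containers of nearly extremal size. We then find $L$ by stability, and finally show that a vertex which is badly attached to $L$ loses more choices than it gains. For $r\ge4$, the containers come from the following general bound, which has a very short proof.

\begin{theorem}\label{maximal}
Let $1\le j\le r$, and let $H$ be a fixed $r$-graph in which each edge has at most $j$ vertices that lie in other edges. Then $\Forb_r(n,H)$ has $2^{O(n^j\log n)}$ maximal members. In particular,
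\[
|\Forb_r(n,H)|=2^{\ex_r(n,H)+O(n^j\log n)}.
\]
\end{theorem}

For $j=r-2$, Jiang and Longbrake~\cite{JL} obtained the second assertion with error term $o(n^{r-1})$ under the additional assumption that $H$ is a hypertree.

Let us indicate how the proof relates to earlier work. The plan of counting maximal families with Bollob\'as's inequality and then applying stability is due to Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS}, who used it for intersecting families. For $r=3$, we start from the containers of~\cite{BNS} and find cycles by the shadow method of~\cite{KMV}. That method is also used in~\cite{BGM} to build containers when $(r,k)\ne(3,3)$, and our Claim~\ref{long} is close to the arguments there. For $(r,k)=(3,3)$, we set aside the pairs of large degree, as is done in~\cite{BGM}. However, we then use a different encoding, which yields a strict saving unless the $3$-graphs being counted nearly fit in a container of extremal size. No result of~\cite{BGM} or~\cite{JL} is assumed.

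Section~\ref{s:prelim} contains notation and tools. Stability is treated in Section~\ref{s:stab}, and the containers are built in Section~\ref{s:cont}, where Theorem~\ref{maximal} is also proved. Theorems~\ref{main} and~\ref{explicit} are deduced in Section~\ref{s:proof}, and Section~\ref{s:conc} mentions some open problems.

\section{Preliminaries}\label{s:prelim}
We identify a hypergraph with its edge set, write $xyz$ for $\{x,y,z\}$, and write $X^{(j)}$ for the family of $j$-subsets of $X$. In an $r$-graph $G$, the \emph{degree} $d_G(\sigma)$ of a set $\sigma$ is the number of edges containing it, $\Delta_j(G)$ is the largest degree of a $j$-set, and $d(G)$ is the average degree of a vertex. The \emph{shadow} $\partial G$ consists of the $(r-1)$-sets of positive degree. For an $(r-1)$-set $f$, we put $N_G(f)=\{v:f\cup\{v\}\in G\}$. We take $n$ to be large and ignore rounding where it is immaterial.

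As the binary entropy function is at most $2\sqrt x$ at $x$, we have
\begin{equation}\label{binom}
\sum_{i\le a}\binom mi\le 2^{2\sqrt{am}}\quad\text{for all }a\ge0.
\end{equation}

We shall use three known results. The first is the container theorem of~\cite{BMS,ST}, in the form stated in~\cite[Theorem~2.1]{BNS}.

\begin{theorem}\label{container}
For each $u\ge2$ there are $c_1,c_2,c_3>0$ with the following property. Let $\CH$ be a $u$-graph on $m$ vertices, let $0<\eps<1/2$ and $0<p<c_1$, and suppose that $\sum_{j=2}^u\Delta_j(\CH)p^{1-j}\le c_2\eps d(\CH)$. Then there are at most $\exp(c_3mp\log(1/p)\log(1/\eps))$ vertex sets, each spanning at most $\eps|\CH|$ edges, such that every independent set of $\CH$ lies in one of them.\qed
\end{theorem}

The second combines Theorem~1.1 and Proposition~4.1 of~\cite{BNS}.

\begin{theorem}\label{bns}
There is a $C=C(r,k)$ such that the following hold for all $n$.
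\begin{enumerate}
\item $|\Forb_r(n,C^r_k)|\le2^{Cn^{r-1}}$.
\item If an $r$-graph $A$ on $[n]$ has $tn^{r-1}$ edges, where $t\ge C$, then there are at most $\exp(Cn^{r-1}/t^{1/4})$ subgraphs of $A$, each with at most $(1-1/C)|A|$ edges, such that every $C^r_k$-free subgraph of $A$ lies in one of them.\qed
\end{enumerate}
\end{theorem}

The third collects results from Section~3 and Theorem~6.2 of~\cite{KMV}. Part~(3) rests on theorems of Ruzsa and Szemer\'edi and of S\'ark\"ozy and Selkow.

\begin{theorem}\label{kmv}
Let $G$ be an $r$-graph on $[n]$.
\begin{enumerate}
\item For each integer $d\ge1$, there is a $G'\subset G$ with $|G'|\ge|G|-d|\partial G|$ such that $d_{G'}(f)>d$ for all $f\in\partial G'$.
\item If $G$ is $C^r_k$-free, then $|G|\le kr|\partial G|$.
\item If $G$ is $C^r_k$-free and $\Delta_{r-1}(G)=O(1)$, then $|G|=o(n^{r-1})$.
\item If $k\ge4$, $G$ is $C^r_k$-free and $|G|=(1+o(1))\Phi$, then $|G-L|=o(n^{r-1})$ for some $\ell$-set $L$.\qed
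\end{enumerate}
\end{theorem}

We first observe that sparse $C^r_k$-free $r$-graphs are few.

\begin{proposition}\label{sparse}
For each $\theta>0$ there are $T,\eps>0$ such that
\begin{enumerate}
\item there are at most $2^{\theta n^{r-1}}$ $r$-graphs on $[n]$, each with at most $Tn^{r-1}$ edges, such that every member of $\Forb_r(n,C^r_k)$ lies in one of them, and
\item at most $2^{\theta n^{r-1}}$ members of $\Forb_r(n,C^r_k)$ have at most $\eps n^{r-1}$ edges.
\end{enumerate}
\end{proposition}
\begin{proof}
Starting from the complete $r$-graph, apply Theorem~\ref{bns}(2) repeatedly to each $r$-graph with more than $Tn^{r-1}$ edges. Along every branch of this process, the values of $t$ exceed $T$ and decrease geometrically. We therefore end with $\exp(O(T^{-1/4}n^{r-1}))$ $r$-graphs, which is at most $2^{\theta n^{r-1}/2}$ if $T$ is large. By~\eqref{binom}, each of them has at most $2^{2\sqrt{\eps T}n^{r-1}}$ subgraphs with at most $\eps n^{r-1}$ edges, so~(2) holds for small $\eps$.
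\end{proof}

For triangles in $3$-graphs, we also need a local version.

\begin{proposition}\label{local}
Let $\Gamma$ be a graph with at most $m$ edges. There are at most $2^{30\sqrt{am}}$ $C^3_3$-free $3$-graphs $G$ with $|G|\le a$ and $\partial G\subset\Gamma$.
\end{proposition}
\begin{proof}
Every $3$-graph has a $3$-partite subgraph with at least $2/9$ of its edges, so $G$ is a union of $3$-partite $3$-graphs $G_0,G_1,\dots$ with $|G_i|\le(7/9)^ia$. If a triangle $xyz$ of $\partial G_i$ were not an edge of $G_i$, then $G_i$ would have edges $xyz'$, $xy'z$ and $x'yz$ with $x',y',z'$ in different parts, and these form a $C^3_3$. Thus $\partial G_i$ determines $G_i$. The result follows from~\eqref{binom}, since $\sum_{i\ge0}2\sqrt{3(7/9)^i}<30$.
\end{proof}

Next, we introduce a variant of the kernels of the delta-system method. A set $\sigma$ is \emph{rich} in $G$ if, for every $X\subset[n]\setminus\sigma$ with $|X|\le kr$, some edge of $G$ contains $\sigma$ and avoids $X$. A set $X$ for which this fails is a \emph{blocker} of $\sigma$. Every edge is rich, and so is every pair of degree greater than $krn^{r-3}$. When $r=3$, the rich pairs are exactly those of degree greater than $3k$.

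We say that sets $\sigma_1,\dots,\sigma_k$, not necessarily of equal size, form a \emph{linear $k$-cycle} if they arise from a graph cycle of length $k$ by adding pairwise disjoint, possibly empty, sets of new vertices to its edges. The vertices of the graph cycle form the \emph{core}. Enlarging the sets to edges one at a time, each time avoiding all other vertices in use, gives the following.

\begin{proposition}\label{rich}
The rich sets of a $C^r_k$-free $r$-graph contain no linear $k$-cycle.\qed
\end{proposition}

The next statement is a form of the sampling method of~\cite{KMV}.

\begin{proposition}\label{sample}
Fix integers $j,m,t\ge2$ and a real $\eps>0$. Let $E\subset[n]^{(j)}$ satisfy $|E|\ge\eps n^j$, and give each $f\in E$ a list $\Lambda(f)\subset[n]\setminus f$ of size $m$. Then there are a set $W$ and $\Omega(n^{jt})$ complete $j$-partite $j$-graphs $K\subset E$ with parts of size $t$ such that
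\begin{enumerate}
\item $W\subset\Lambda(f)$ and $\Lambda(f)\cap V(K)=\emptyset$ for all $f\in K$, and
\item $\Lambda(f)\cap\Lambda(f')=W$ whenever $f,f'\in K$ are disjoint.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\eps_0=\eps$ and choose $\eps_1,\dots,\eps_{m+1}>0$, each sufficiently small in terms of its predecessor. Let $W$ be a maximal set that is contained in the lists of at least $\eps_{|W|}n^j$ members of $E$. By supersaturation~\cite{ES}, these members span at least $\delta n^{jt}$ complete $j$-partite $j$-graphs with parts of size $t$, where $\delta>0$ depends only on $\eps_{|W|}$, $j$ and $t$. Only $O(n^{jt-1})$ of these violate~(1). By the maximality of $W$, only $O(\eps_{|W|+1}n^{jt})$ violate~(2), with an implied constant depending on $j$, $m$ and $t$ alone.
\end{proof}

Our last tool is an application of multicolour containers in the style of Falgas-Ravry, O'Connell and Uzzell~\cite{FOU}.

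\begin{proposition}\label{faithful}
Fix integers $q,t\ge3$. Let $\CJ$ be a family of $3$-graphs on $[n]$, and for each pair $f$, let $E_f$ be a set of at most $q$ triples. Then $\CJ$ can be split into $2^{o(n^2)}$ classes so that, if $F$ is the union of the members of a class, all but $o(n^t)$ sets $U\in[n]^{(t)}$ have the following property: for any distinct $f_1,\dots,f_j\in U^{(2)}$ and any $e_i\in F\cap E_{f_i}$, some member of $\CJ$ contains all of $e_1,\dots,e_j$. The error terms depend only on $q$ and $t$.
\end{proposition}
\begin{proof}
Define a $\binom t2$-graph $\CH$ on the $\Theta(n^2)$ vertices $(f,Y)$, where $f\in[n]^{(2)}$ and $Y\subset E_f$. Its edges are the sets $\{(f,Y_f):f\in U^{(2)}\}$, with $|U|=t$, such that no $J\in\CJ$ satisfies $J\cap E_f=Y_f$ for all $f\in U^{(2)}$. For each $J\in\CJ$, the set $I(J)=\{(f,J\cap E_f):f\in[n]^{(2)}\}$ is independent.

We claim that there are $2^{o(n^2)}$ vertex sets, each spanning $o(n^t)$ edges, such that each $I(J)$ lies in one of them. If $|\CH|\le n^t/\log n$, we take the whole vertex set. Otherwise $d(\CH)=\Omega(n^{t-2}/\log n)$, while $\Delta_j(\CH)=O(n^{t-3})$ for $j\ge2$, so Theorem~\ref{container} applies with $p=n^{-1/t^2}$ and $\eps=1/\log n$.

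Assign each $J$ to one such container of $I(J)$; this defines the classes. Fix a class, and let $U$ be a $t$-set that supports no edge of $\CH$ inside its container. Given the $f_i$ and $e_i$, choose for each $f\in U^{(2)}$ a member $J_f$ of the class, in such a way that $e_i\in J_{f_i}$. The vertices $(f,J_f\cap E_f)$ lie in the container, so they do not form an edge. Hence some $J\in\CJ$ agrees with $J_f$ on $E_f$ for every $f\in U^{(2)}$, as required.
\end{proof}

\section{Stability}\label{s:stab}
In this section we extend Theorem~\ref{kmv}(4) to triangles.

\begin{theorem}\label{stab}
Let $r,k\ge3$. If $G\in\Forb_r(n,C^r_k)$ has at least $\Phi-o(n^{r-1})$ edges, then $|G-L|=o(n^{r-1})$ for some $\ell$-set $L$.
\end{theorem}
\begin{proof}
By~\eqref{turan} and Theorem~\ref{kmv}(4), we may assume that $k=3$, and it suffices to find a vertex of degree $(1-o(1))\binom n{r-1}$.

\begin{claim}
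Such a vertex exists if $r\ge4$.
\end{claim}
\begin{proof}
We first show that only $o(n^{r-1})$ members of $\partial G$ have degree at least two; a step of this kind also appears in~\cite{BGM}. If this fails, give each such $f$ a list of two vertices of $N_G(f)$, and take $W$ and $K$ from Proposition~\ref{sample} with $t=3$.

Suppose that $w\in W$. Take $f,g,h\in K$ such that $g$ and $h$ are disjoint and each meets $f$ in one vertex. Adding $w$ to $g$ and $h$, and the other element of $\Lambda(f)$ to $f$, gives a $C^r_3$. Suppose instead that $W=\emptyset$, and take $f,g,h$ in the same way. As $\Lambda(g)\cap\Lambda(h)=\emptyset$, we may assume that $\Lambda(f)\ne\Lambda(g)$. Since $K$ has at least three parts, $f$ and $g$ lie in a linear $3$-cycle of $K$. Three $2$-sets that are not all equal have distinct representatives, so we again obtain a $C^r_3$, a contradiction.

By Theorem~\ref{kmv}(2), it follows that all but $o(n^{r-1})$ edges contain an $(r-1)$-set of degree one. Hence $|\partial G|=(1-o(1))\binom n{r-1}$. Give each $f\in\partial G$ a colour $\chi(f)\in N_G(f)$, and let $t$ be a large constant. Almost every $t$-set $U$ satisfies $f\in\partial G$ and $\chi(f)\notin U$ for all $f\in U^{(r-1)}$. We show that $\chi$ is constant on $U^{(r-1)}$ for each such $U$.

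The canonical Ramsey theorem~\cite{ER} gives a set $U'\subset U$ of size $20r$ and a set $I\subset[r-1]$ such that two $(r-1)$-subsets of $U'$, listed in increasing order, have the same colour exactly when they agree in the positions in $I$. Suppose that $i\in I$. Take three widely spaced vertices of $U'$ as a core, and add $r-3\ge1$ new vertices of $U'$ to each pair of them, so that the $i$th vertex of each resulting set is new. The three sets have distinct colours and so extend to a $C^r_3$. Thus $I=\emptyset$, and all $(r-1)$-subsets of $U'$ have the same colour $w$.

Consequently, $xw$ is rich for all $x\in U'$. By Proposition~\ref{rich}, any $f\in U^{(r-1)}$ containing two vertices that form rich pairs with $w$ has colour $w$. This applies to every $f$ with $r-2\ge2$ vertices in $U'$, which shows that $xw$ is rich for all $x\in U$. It then applies to every $f\in U^{(r-1)}$.

Two random $(r-1)$-sets therefore have the same colour with probability $1-o(1)$, so a single colour appears on almost all $(r-1)$-sets.
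\end{proof}

\begin{claim}
Such a vertex exists if $r=3$.
\end{claim}
\begin{proof}
We begin with a weighting in the manner of~\cite{FF}. Let the pairs $f$ of an edge $e$ have degrees $d_1\le d_2\le d_3$, and put $\omega(e)=\sum_i1/d_i$. The three sets $N_G(f)\setminus e$ have no distinct representatives, so by Hall's theorem $d_1=1$, or $d_1=d_2=2$, or $d_3\le3$. In each case $\omega(e)\ge1$. Since $\sum_e\omega(e)=|\partial G|$, we obtain $|\partial G|=\binom n2-o(n^2)$ and $\sum_e(\omega(e)-1)=o(n^2)$.

Call an edge \emph{standard} if it has one pair of degree one and two rich pairs, or two pairs of degree two and one rich pair. Any other edge has $d_3\le9$ or $\omega(e)\ge10/9$, so there are $o(n^2)$ such edges by Theorem~\ref{kmv}(3). Hence almost every triple $uvw$ is a non-edge whose three pairs belong to $\partial G$ and lie only in standard edges. For such a triple, the nonempty sets $N_G(uv)$, $N_G(uw)$ and $N_G(vw)$ have no distinct representatives. We claim that, with $O(n^2)$ exceptions, two of them are the same singleton.

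If they are not, then we may assume that $N_G(uv)=\{y,z\}$ contains the other two. As $uvy$ is standard, we may also assume that $d_G(vy)=2$ and that $uy$ is rich. Then $vyz\in G$, since otherwise $uvz$, $uy$ and the second edge through $vy$ form a linear $3$-cycle. Given $uv$, discard the $O(1)$ vertices $w$ that form an edge with a pair of degree two inside $\{u,v,y,z\}$. For any other $w$, we have $N_G(vw)=\{z\}$, so $vz$ and $wz$ are rich. As $uvz$ is standard, $d_G(uz)=2$, whence $N_G(uw)=\{y\}$ and $wy$ is rich. Now $vyz$, $zw$ and $wy$ contradict Proposition~\ref{rich}.

Thus, for almost every triple $uvw$, the three pairs lie in $\partial G$ and some vertex $x$ forms rich pairs with each of $u$, $v$ and $w$. Note that $N_G(uv)\subset\{x\}$ whenever $xu$ and $xv$ are rich. Fixing a pair $uv$ that lies in $(1-o(1))n$ of these triples, we find one vertex $x$ that forms rich pairs with $(1-o(1))n$ vertices. Every pair of $\partial G$ among these vertices forms an edge with $x$.
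\end{proof}
The two claims complete the proof.
\end{proof}

\section{Containers of extremal size}\label{s:cont}
We begin with Theorem~\ref{maximal}. The families $G_\sigma$ in its proof are representative families in the sense of Monien~\cite{Mon}.

\begin{proof}[Proof of Theorem~\ref{maximal}]
Let $h=|V(H)|$, and let $G$ be a maximal member of $\Forb_r(n,H)$. For each $j$-set $\sigma$, choose a minimal family $G_\sigma$ of edges of $G$ containing $\sigma$ with the following property: if $|X|\le h$ and some edge of $G$ containing $\sigma$ avoids $X$, then some edge of $G_\sigma$ avoids $X$. By minimality, each $e\in G_\sigma$ avoids a set $X_e$ of size at most $h$ that meets every other edge of $G_\sigma$. Bollob\'as's set-pairs inequality~\cite{Bol} says that such a system has at most $\binom{r+h}r$ members. Hence $G'=\bigcup_\sigma G_\sigma$ has $O(n^j)$ edges, and it is enough to show that $G'$ determines $G$.

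Let $G^*$ consist of the $r$-sets $e$ such that, for every $\sigma\in e^{(j)}$ and every $X\subset[n]\setminus e$ with $|X|\le h$, some edge of $G'$ contains $\sigma$ and avoids $X$. Clearly $G\subset G^*$. Suppose that $G^*$ contains a copy of $H$, and take one with as many edges in $G'$ as possible. As $G'$ is $H$-free, this copy has an edge $e\notin G'$. Let $\sigma\in e^{(j)}$ contain the vertices that $e$ shares with other edges of the copy, and let $X$ be the set of vertices of the copy outside $e$. Replacing $e$ by an edge of $G'$ that contains $\sigma$ and avoids $X$ gives a copy with more edges in $G'$, a contradiction. So $G^*$ is $H$-free, and $G=G^*$ by maximality.
\end{proof}

The rest of this section is devoted to the following statement.

\begin{theorem}\label{approx}
For all $r,k\ge3$ and $\eps>0$, there is a family $\CC$ of at most $2^{\eps n^{r-1}}$ $r$-graphs on $[n]$, each with at most $\Phi+\eps n^{r-1}$ edges, such that all but $2^{\Phi-\Omega(n^{r-1})}$ of the $G\in\Forb_r(n,C^r_k)$ satisfy $|G\setminus F|\le\eps n^{r-1}$ for some $F\in\CC$.
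\end{theorem}
\begin{proof}
If $r\ge4$, the maximal $C^r_k$-free $r$-graphs will do, by~\eqref{turan} and Theorem~\ref{maximal} with $j=2$. So let $r=3$. Choose $\theta>0$ sufficiently small in terms of $\eps$ and $k$, take $T\ge1$ from Proposition~\ref{sparse}, and put $D=3T/\theta$.

Assign each $G\in\Forb_3(n,C^3_k)$ to a $3$-graph $A\supset G$ given by Proposition~\ref{sparse}(1). Call a pair \emph{light} if its degree in $A$ is at most $D$, and \emph{heavy} otherwise; at most $\theta n^2$ pairs are heavy. Let $R$ be the graph of heavy pairs that are rich in $G$. Let $J(G)$ consist of the edges of $G$ that have one or two pairs in $R$ and whose other pairs are light.

An edge of $G\setminus J(G)$ has no heavy pair, or three heavy pairs, or a heavy pair that is not rich. There are $o(n^2)$ edges of the first kind by Theorem~\ref{kmv}(3), at most $3k\theta n^2$ of the second by Theorem~\ref{kmv}(2), and at most $3k\theta n^2$ of the third. Hence
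\begin{equation}\label{leftover}
|G\setminus J(G)|\le7k\theta n^2.
\end{equation}

Fix $A$ and $R$, and let $\CJ$ be the family of the corresponding $3$-graphs $J(G)$. For a light pair $f$, let $E_f$ consist of the edges of $A$ that share a light pair with some edge of $A$ containing $f$. This includes the edges containing $f$, and $|E_f|\le3D^2$. For heavy $f$, let $E_f=\emptyset$. Apply Proposition~\ref{faithful}, with $t=3$ if $k=3$ and $t=4k$ otherwise. Over all choices of $A$ and $R$, this produces at most $2^{3\theta n^2}$ classes. Consider a class $\CJ'$, and let $F$ be the union of its members. By construction and by Proposition~\ref{rich}, the following hold.
\begin{enumerate}[(A)]
\item Every edge of $F$ has one or two pairs in $R$, and its other pairs are light. Light pairs are not in $R$, and have degree at most $D$ in $F$.
\item For each $J\in\CJ$, there is no linear $k$-cycle in $J\cup R$.
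\item All but $o(n^t)$ of the $t$-sets $U$ are \emph{faithful}, meaning that no linear $k$-cycle consists of pairs of $R$ and triples $e_i\in F\cap E_{f_i}$ with distinct $f_i\in U^{(2)}$.
\end{enumerate}

\begin{claim}\label{long}
If $k\ge4$, then $|F|\le\ell\binom n2+\theta n^2$.
\end{claim}
\begin{proof}
Suppose not. Theorem~\ref{kmv}(1) gives an $F'\subset F$ with at least $\theta n^2$ edges in which every pair of $\partial F'$ has degree at least $\ell+1$. By~(A), the graph $E$ of light pairs in $\partial F'$ has at least $\theta n^2/D$ edges. For each $f\in E$, fix a list $\Lambda(f)\subset N_{F'}(f)$ of size $\ell+1$ and a vertex $\alpha=\alpha(f)\in\Lambda(f)$. By~(A), we may write $f=xy$ with $x\alpha\in R$. If $y\alpha\notin R$, fix also a vertex $\beta=\beta(f)\ne x$ with $y\alpha\beta\in F'$, and note that $y\alpha\beta\in E_f$.

Proposition~\ref{sample} gives a set $W$ and $\Omega(n^{4k})$ complete bipartite graphs $K\subset E$ with parts of size $2k$. Choose one for which $V(K)$ is faithful and contains no $\beta(f)$ with $f\in K$. To \emph{colour} some edges of $K$ is to choose distinct representatives of their lists. Put $\Lambda'(f)=\Lambda(f)\setminus W$, so that disjoint edges have disjoint sets $\Lambda'$. In each of the following cases, we build a cycle forbidden by~(C).
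\begin{enumerate}[(i)]
\item Suppose that $W=\{w_0,\dots,w_\ell\}$. Take distinct $x_0,\dots,x_\ell\in V(K)$ with $x_0x_1\in K$. Use the core $x_0,w_0,x_1,w_1,\dots,x_\ell,w_\ell$ if $k$ is even. If $k$ is odd, omit $w_0$ from this core and use the edge $x_0x_1w_0$. Complete each consecutive pair $x_iw_j$ of the core with a new $K$-neighbour of $x_i$.

\item Suppose that $1\le|W|\le\ell$, and fix $w\in W$. It suffices to colour a path $f_1,\dots,f_{k-2}$ in $K$ without using $w$, as both its ends can then be joined to $w$ as in~(i). If $|W|<\ell$, we colour greedily from the sets $\Lambda'$, which have size at least two. If $|W|=\ell$, then these sets are singletons. Some two adjacent edges have different singletons, because the end edges of a path of length three do. Take them to be $f_1$ and $f_2$. Colour $f_1$ and $f_2,f_4,f_6,\dots$ from the sets $\Lambda'$, and colour the remaining $\ell-1$ edges with $W\setminus\{w\}$.

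\item Suppose that $W=\emptyset$ and $k$ is even. Only adjacent edges can have intersecting lists, and even cycles are $2$-choosable, so any $k$-cycle of $K$ can be coloured.

\item Suppose that $W=\emptyset$ and $k$ is odd, so that lists have size at least three. Take $f=xy\in K$, labelled as above, and a path of length $k-2\ge3$ from $x$ to $y$ in $K$. Delete $\alpha(f)$, and $\beta(f)$ if it is defined, from the lists on the path. Only the two end edges meet $f$, and they are disjoint, so $\alpha(f)$ is deleted from at most one list, which belongs to an end edge. We can therefore colour the path greedily, starting at that end. Close it up with $x\alpha$ and either $y\alpha$ or $y\alpha\beta$.\qedhere
\end{enumerate}
\end{proof}

For $k\ge4$, the theorem follows from~\eqref{leftover} and Claim~\ref{long}, on taking $\CC$ to consist of the $3$-graphs $F$.

Now let $k=3$. Let $P_1$ and $P_2$ be the sets of light pairs whose degree in $F$ is exactly one and at least two respectively, and let $Z$ consist of all other pairs. By~(B), the graph $R$ is triangle-free. Moreover, every edge of $F$ lies in some $J\in\CJ$, so
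\begin{equation}\label{common}
\text{if $uvw\in F$, then $u$ and $v$ have no common $R$-neighbour other than $w$.}
\end{equation}
In particular, the two vertices of a pair in $P_2$ have no common $R$-neighbour, so an edge of $F$ containing a pair of $P_2$ has exactly one pair in $R$. The next two claims show that $\CJ'$ is small when $P_2$ is large. The first uses a robust form of the fact that a graph has nearly as many pairs with a common neighbour as it has edges; compare~\cite{Fur}.

\begin{claim}\label{zero}
$|Z|\ge|P_2|-o(n^2)$.
\end{claim}
\begin{proof}
Call a path $vuw$ in $P_2$ \emph{closed} if $vw\notin Z$. We first show that there are $o(n^3)$ closed paths. We may assume that $uvw$ is faithful and is not an edge of $F$. Then $N_F(uv)$, $N_F(uw)$ and $N_F(vw)$ have no distinct representatives. The first two have size at least two and the third is nonempty, so their union has size two and some $y$ lies in all three. One of $uy$ and $vy$ is light, and it forms an edge of $F$ with $w$. Given $u$ and $v$, this leaves $O(D^2)$ choices for $w$, as required.

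Fix $\rho>0$. Take $P\subset P_2$ with $|P|\ge|P_2|-\rho n^2$ in which every nonzero degree is at least $\rho n$. If $b(v)$ is the number of closed paths starting at $v$, then counting the paths $vuw$ in $P$ gives
\[
\sum_{u:\,uv\in P}(d_P(u)-1)\le d_P(v)d_Z(v)+b(v).
\]
Dividing by $d_P(v)$ and summing over the non-isolated vertices $v$, we obtain
\[
2|Z|+o(n^2)\ge\sum_{uv\in P}\left(\frac{d_P(u)}{d_P(v)}+\frac{d_P(v)}{d_P(u)}\right)\ge2|P|.
\]
As $\rho$ was arbitrary, the claim follows.
\end{proof}

\begin{claim}\label{encode}
$|\CJ'|\le2^{|P_1|+7|P_2|/4}$.
\end{claim}
\begin{proof}
Fix $S\subset P_1\cup P_2$, and consider only those $J\in\CJ'$ with $\partial J\setminus R=S$. It suffices to show that there are at most $2^{3|P_2|/4}$ of them. Observe that if $aa'\in R$ and $av,a'v\in S$, then
\begin{equation}\label{absent}
aa'v\notin J\quad\Longrightarrow\quad N_J(av)=N_J(a'v)=\{z\}\text{ for some $z$ with }vz\in R.
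\end{equation}
Indeed, the two neighbourhoods are the same singleton $\{z\}$ by~(B). If $vz\notin R$, then~(A) gives $az,a'z\in R$, so $R$ has a triangle.

A \emph{block} is a $4$-set $\{a,a',v,v'\}$ with $aa',vv'\in R$ whose other four pairs, called its \emph{sides}, lie in $S$. For every block and every $J$, we assert that
\begin{enumerate}[(a)]
\item $J$ contains both triples of the block through $aa'$, or both through $vv'$, and
\item every edge of $J$ containing a side lies inside the block.
\end{enumerate}
If~(a) fails, we may assume that $aa'v,avv'\notin J$. Applying~\eqref{absent} to these two triples gives $N_J(av)=N_J(a'v)=\{z\}$ with $az\in R$ and $z\ne v'$. Then $a'vv'\notin J$, and a third application gives $a'z\in R$, so $aa'z$ is a triangle in $R$. This proves~(a). For~(b), we may assume that $avv',a'vv'\in J$ and that the side is $av$. An edge $avz$ with $z$ outside the block would form a linear $3$-cycle with $a'vv'$ and $aa'$, contradicting~(B).

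Call a triple \emph{ambiguous} if it lies in some, but not all, of the $J$ under consideration. Such a triple contains no pair of $P_1$, so it has the form $aa'v$ with $aa'\in R$ and $av,a'v\in S\cap P_2$. Take a $J$ that omits it, and let $z$ be given by~\eqref{absent}. By~\eqref{common}, neither $az$ nor $a'z$ is in $R$, so $\{a,a',v,z\}$ is a block. By~(b), any block with side $av$ contains both $a'$ and $z$, so it is this block; the same holds for $a'v$.

Let $Q\subset P_2$ be the set of light pairs that lie in ambiguous triples. We have shown that every ambiguous triple lies in a block, and that every pair of $Q$ is a side of exactly one block. The sides of a block form a $4$-cycle, and each triple of the block contains two adjacent sides. So a block with $j\in\{1,2,3\}$ sides in $Q$ has at most $j-1$ ambiguous triples. For $j=4$, property~(a) leaves only $7<2^3$ possibilities for the edges of $J$ in the block. In all cases, there are at most $2^{3j/4}$ possibilities for the ambiguous edges of $J$ in the block. Multiplying over the blocks gives at most $2^{3|Q|/4}$ possibilities for $J$.
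\end{proof}

Since $|P_1|+|P_2|+|Z|=\binom n2$, Claims~\ref{zero} and~\ref{encode} give
\[
\log_2|\CJ'|\le\binom n2-\frac{|P_2|}4+o(n^2).
\]
If $\theta$ is small, then by~\eqref{leftover} and Proposition~\ref{sparse}(2), there are at most $2^{\eps n^2/200}$ ways to choose a class and the $3$-graph $G\setminus J(G)$. Hence the classes with $|P_2|>\eps n^2/20$ account for only $2^{\Phi-\Omega(n^2)}$ of the $3$-graphs $G$. For each other class, place in $\CC$ the $3$-graph $F_1$ of those edges of $F$ that contain a pair of $P_1$. Then $|F_1|\le\binom n2\le\Phi+\eps n^2$. For $G$ in this class, the shadow of $J(G)\setminus F_1$ lies in $R\cup P_2$, so Theorem~\ref{kmv}(2) and~\eqref{leftover} give
\[
|G\setminus F_1|\le21\theta n^2+9(\theta+\eps/20)n^2\le\eps n^2.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{s:proof}
We first combine the last two sections. A container need not be $C^r_k$-free, but it must be nearly so if it has many $C^r_k$-free subgraphs.

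\begin{proposition}\label{rough}
For each $\eta>0$, all but $2^{\Phi-\Omega(n^{r-1})}$ of the $G\in\Forb_r(n,C^r_k)$ have an $\ell$-set $L$ with $|G-L|\le\eta n^{r-1}$.
\end{proposition}
\begin{proof}
By Theorem~\ref{stab}, there is a positive $\theta\le\eta/(2k+2)$ such that every $C^r_k$-free $r$-graph on $[n]$ with at least $\Phi-(k+1)\theta n^{r-1}$ edges has an $\ell$-set meeting all but $\eta n^{r-1}/2$ of its edges. Put $\delta=2^{-k}\theta/4$. Choose $\eps\le\delta$ so that at most $2^{\delta n^{r-1}}$ members of $\Forb_r(n,C^r_k)$ have at most $\eps n^{r-1}$ edges, and take $\CC$ from Theorem~\ref{approx}.

For $F\in\CC$, let $\nu$ be the size of a maximal family of edge-disjoint copies of $C^r_k$ in $F$. The number of $C^r_k$-free subgraphs of $F$ is at most $2^{|F|}(1-2^{-k})^\nu\le2^{|F|-2^{-k}\nu}$. If $|F|\le\Phi-\theta n^{r-1}$ or $\nu\ge\theta n^{r-1}$, this is at most $2^{\Phi-3\delta n^{r-1}}$. Allowing for the choices of $F$ and of $G\setminus F$, such containers account for at most $2^{\Phi-\delta n^{r-1}}$ of the $r$-graphs $G$.

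Any other $F$ can be made $C^r_k$-free by deleting at most $k\theta n^{r-1}$ edges, after which at least $\Phi-(k+1)\theta n^{r-1}$ edges remain. So there is an $\ell$-set $L$ such that $|G-L|\le(\eta/2+k\theta+\eps)n^{r-1}\le\eta n^{r-1}$ whenever $|G\setminus F|\le\eps n^{r-1}$.
\end{proof}

We now pass from approximate to exact structure.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gamma>0$ be sufficiently small in terms of $r$ and $k$, and put $q=\binom n{r-2}$. Given an $\ell$-set $L$, write $G_0$ for the set of edges of $G$ that meet $L$. Call a vertex $v\notin L$ \emph{bad} if $d_{G_0}(xv)\le q/500$ for some $x\in L$, and \emph{good} otherwise.

\begin{claim}\label{cost}
For $1\le b\le\gamma n$, at most $2^{\Phi-0.8bq}$ choices of $G_0$ have at least $b$ bad vertices.
\end{claim}
\begin{proof}
Choose a set $B$ of $b$ bad vertices, and a witness $x\in L$ for each, in at most $(\ell n)^b$ ways. For $v\in B$ with witness $x$, consider the $q'=\binom{n-\ell-b}{r-2}\ge0.99q$ sets of size $r$ that meet $L\cup B$ in exactly $\{x,v\}$. At most $q'/400$ of them are edges, so by~\eqref{binom} these edges can be chosen in at most $2^{q'/10}$ ways. Different vertices $v$ give disjoint families of $r$-sets, so the total is at most $(\ell n)^b2^{\Phi-0.9bq'}\le2^{\Phi-0.8bq}$.
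\end{proof}

Call $G_0$ \emph{regular} if it has fewer than $\gamma n$ bad vertices. When $(r,k)=(3,3)$ and $L=\{x\}$, we require in addition that for any disjoint $\gamma n$-sets $Y,Y'\subset[n]\setminus L$, there are $u\in Y$ and $v\in Y'$ with $xuv\in G_0$. This extra requirement fails for at most $4^n2^{\Phi-\gamma^2n^2}$ choices of $G_0$. Together with Claim~\ref{cost}, this shows that at most $2^{\Phi-2\delta n^{r-1}}$ choices of $G_0$ are irregular, for some $\delta>0$.

By Proposition~\ref{sparse}(2), there is an $\eta>0$ for which at most $2^{\delta n^{r-1}}$ choices of $G-L$ have at most $\eta n^{r-1}$ edges. Proposition~\ref{rough} now shows that all but $2^{\Phi-\Omega(n^{r-1})}$ members of $\Forb_r(n,C^r_k)$ have an $\ell$-set $L$ for which $G_0$ is regular.

Fix $L$ and a regular $G_0$. Let $B$ be the set of bad vertices, and put $b=|B|$. For a $C^r_k$-free $G$ with this $G_0$, write $G-L=G_1\cup G_2$, where the edges of $G_1$ have at least two good vertices and those of $G_2$ have at most one.

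Every pair formed by a vertex of $L$ and a good vertex is rich. So for any nonempty $L'\subset L$, two given good vertices can be \emph{joined through $L'$} by a path of $2|L'|$ rich pairs that alternates between good vertices and $L'$. The internal good vertices of this path may be chosen to avoid any bounded set.

\begin{claim}\label{gone}
$G_1$ is residual.
\end{claim}
\begin{proof}
If $k$ is odd and $e\in G_1$, join two good vertices of $e$ through $L$. If $k$ is even and $e,e'\in G_1$ share exactly one vertex, join a good vertex of $e\setminus e'$ to a good vertex of $e'\setminus e$ through $L$. If $k\ge6$ is even and $e,e'\in G_1$ are disjoint, split $L$ into two nonempty parts and join $e$ to $e'$ by two disjoint paths, one through each part. Each time we obtain a linear $k$-cycle of rich sets, contradicting Proposition~\ref{rich}.
\end{proof}

\begin{claim}\label{gtwo}
There are at most $2^{0.6bq}$ choices for $G_2$.
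\end{claim}
\begin{proof}
If $b=0$, then $G_2$ is empty, so let $b\ge1$. Suppose first that $r\ge4$. Split the good vertices into at most $2n/b$ sets of size at most $b$. Each edge of $G_2$ lies in the union of $B$ with one of these sets. By Theorem~\ref{bns}(1), the binary logarithm of the number of choices is at most $C(2b)^{r-1}\cdot2n/b\le2^rC\gamma bn^{r-2}\le0.6bq$.

Now let $r=3$, so that $q=n$. For $a\in B$, let $\Gamma_a$ be the bipartite graph of pairs $a'u$ such that $a'\in B$, $u$ is good and $aa'u\in G$. Let $\Pi$ be the set of pairs in $B$ that form edges with at least two good vertices if $k\ge4$, and with at least $2\gamma n$ good vertices if $k=3$. Let $G_3$ consist of the edges of $G_2$ that have a good vertex and contain no pair of $\Pi$. We shall show that $\Pi$ is a matching and that there are at most $2^{bn/20}$ choices for $G_3$. This suffices: choosing in turn $\Pi$, the edges containing a pair of $\Pi$, the edges inside $B$, and $G_3$ then gives at most
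\[
(b+1)^b\cdot2^{bn/2}\cdot2^{Cb^2}\cdot2^{bn/20}\le2^{0.6bn}
\]
possibilities.

Let $k\ge4$, and suppose that $\Gamma_a$ has disjoint edges $a'u$ and $a''v$. If $k$ is even, join $u$ to $v$ through $L$. If $k$ is odd, then $\ell\ge2$; pick $x\in L$ and a good vertex $w\ne v$ with $xuw\in G$, which is possible as $d_G(xu)>n/500$, and join $w$ to $v$ through $L\setminus\{x\}$. Either way, $aa'u$ and $aa''v$ lie in a linear $k$-cycle of rich sets, which is impossible. So each $\Gamma_a$ is a star, possibly empty. It follows that $\Pi$ is a matching, and that the edges of $G_3$ containing a given $a\in B$ all have the same good vertex. This leaves at most $(n2^b)^b\le2^{bn/20}$ choices for $G_3$.

Finally, let $k=3$. For $a\in B$ and $B'\subset B$, there cannot be disjoint $\gamma n$-sets $Y,Y'$ of good vertices such that each vertex of $Y$ has a $\Gamma_a$-neighbour in $B'$ and each vertex of $Y'$ has one in $B\setminus B'$. Indeed, regularity would then give a linear triangle $xuv,aa'u,aa''v$. This shows that $\Pi$ is a matching. It also shows that the edges of $G_3$ containing $a$ cover at most $4\gamma n$ good vertices. If they covered more, we could add vertices $a'$ with $aa'\notin\Pi$ to $B'$ one at a time until $B'$ had between $\gamma n$ and $3\gamma n$ neighbours in $\Gamma_a$, leaving at least $\gamma n$ vertices for $Y'$.

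Hence $|\partial G_3|\le4\gamma bn+b^2\le5\gamma bn$, and $|G_3|\le45\gamma bn$ by Theorem~\ref{kmv}(2). Every pair of $\partial G_3$ meets $B$, and at most $bn$ pairs do so. By Proposition~\ref{local}, there are at most $2^{30\sqrt{45\gamma}\,bn}\le2^{bn/20}$ choices for $G_3$.
\end{proof}

If $b=0$, then $G-L=G_1$ is residual. By Claims~\ref{cost}, \ref{gone} and~\ref{gtwo}, the number of $G\in\Forb_r(n,C^r_k)$ for which no $G-L$ is residual is therefore at most
\begin{equation}\label{atypical}
2^{\Phi-\Omega(n^{r-1})}+\binom n\ell M(n-\ell)\sum_{b\ge1}2^{\Phi-0.2bq}=O\big(2^{-q/5}\big)\binom n\ell2^\Phi M(n-\ell).
\end{equation}

Conversely, if $G-L$ is residual, then $G$ is $C^r_k$-free. To see this, note that $L$ meets at most $2\ell$ edges of a copy of $C^r_k$. So it misses an edge if $k$ is odd, and it misses two edges if $k$ is even. These two edges share at most one vertex, and they can be taken to be consecutive if $k=4$.

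There are exactly $\binom n\ell2^\Phi M(n-\ell)$ pairs $(L,G)$ with $G-L$ residual, and it remains to show that $L$ is almost always determined by $G$. In a residual $r$-graph, any two edges through a vertex share a second vertex, so all vertex degrees are $O(n^{r-2})$. Hence, if $G-L'$ is also residual for an $\ell$-set $L'\ne L$, then a vertex of $L\setminus L'$ has degree $O(n^{r-2})$ in $G$. For given $L$ and $G-L$, this holds for only $2^{\Phi-\Omega(n^{r-1})}$ choices of $G_0$. Together with~\eqref{atypical}, this proves both assertions of the theorem.
\end{proof}

To evaluate $M$, we need a counting version of Frankl's theorem~\cite{Fra} on families with no singleton intersection. Like the original, it is proved by studying kernels.

\begin{proposition}\label{singleton}
Let $r\ge4$. Among the $r$-graphs on $[n]$ in which no two edges share exactly one vertex, all but $o\big(2^{\binom{n-2}{r-2}}\big)$ have a pair of vertices that lies in every edge.
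\end{proposition}
\begin{proof}
Let $G$ be such an $r$-graph. No singleton is rich, and no two rich sets share exactly one vertex, since otherwise we could enlarge these sets to two edges that share exactly one vertex. Let $R$ be the family of rich sets of size two or three. Any two members of $R$ that meet a third one each contain two of its vertices, so they meet each other. Hence $R$ splits into vertex-disjoint components, within each of which any two members share at least two vertices. Such a component either is a \emph{book}, whose members all contain a pair called its \emph{spine}, or has at most four vertices. In particular, $|R|=O(n)$.

Let $A$ be the family of $r$-sets that are unions of members of $R$. An edge $e\in G\setminus A$ has a vertex $v_1$ that lies in no rich subset of $e$ of size at most three. Fix a blocker for each set that is not rich. Then $e$ contains a vertex $v_2$ of the blocker of $\{v_1\}$, a vertex $v_3$ of the blocker of $v_1v_2$, and a vertex of the blocker of $v_1v_2v_3$. Hence $|G\setminus A|=O(n^{r-3})$, and there are $2^{O(n^{r-3}\log n)}$ choices for $R$ and $G\setminus A$.

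The number of $i$-sets that are unions of members of a single component is $O(n)$ for $i=2$, and $O(n^{i-2})$ for $i\ge3$. So, with $O(n^{r-3})$ exceptions, a member of $A$ either comes from a single book or, when $r=4$, is a union of two spines. If there are $n_0$ books, and the $i$th has $n_i$ vertices outside its spine, then
\[
|A|\le\sum_{i=0}^{n_0}\binom{n_i}{r-2}+O(n^{r-3}),\qquad\text{where}\quad\sum_{i=0}^{n_0}n_i\le n\quad\text{and}\quad n_0\le n/2.
\]
It follows that there are at most $2^{C'n^{r-2}}$ choices for $G$, for all $n$ and some constant $C'$. It also follows, for a small fixed $\gamma>0$, that at most $2^{(1-\gamma+o(1))\binom n{r-2}}$ choices have $n_i\le(1-\gamma)n$ for all $i$.

For any other $G$, there is a pair $xy$ such that the set $B$ of vertices $v\notin\{x,y\}$ for which $xyv$ is not rich has size $b\le\gamma n$. The pair $xy$ is then rich, so each edge contains it or avoids it. An edge that avoids it lies inside $B$, as otherwise the edge would meet some rich triple $xyv$ in exactly one vertex. So we are done if $b=0$.

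For $b\ge1$, choose $xy$, $B$ and a blocker of $xyv$ for each $v\in B$, in $n^{O(b)}$ ways. The blockers exclude at least $b\binom{n-b-kr-2}{r-3}$ of the $r$-sets containing $xy$. The edges inside $B$ can be chosen in at most $2^{C'b^{r-2}}\le2^{C'\gamma bn^{r-3}}$ ways. For small $\gamma$, this leaves $2^{\binom{n-2}{r-2}-\Omega(bn^{r-3})}$ choices for $G$, and summing over $b\ge1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
If $k$ is odd, then $M=1$. Suppose that $k$ is even and $(r,k)\ne(3,4)$. The number of $r$-graphs on $[m]$ with a pair in every edge is $(1+o(1))\binom m22^{\binom{m-2}{r-2}}$, since at most $2^{\binom{m-3}{r-3}}$ have two given pairs in every edge. All of these are residual. The other residual $r$-graphs are negligible in number. For $r\ge4$, this is Proposition~\ref{singleton}. For $r=3$ and $k\ge6$, their edges lie within four vertices, so there are only $O(m^4)$ of them. The first assertion now follows from Theorem~\ref{main} and~\eqref{turan}.

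If $(r,k)=(3,4)$, then each component of a residual $3$-graph is a book or has at most four vertices, as in the proof of Proposition~\ref{singleton}. The number of connected residual $3$-graphs on $[j]$ is thus $1,0,1,11$ for $j=1,2,3,4$, and $\binom j2$ for $j\ge5$. The exponential formula gives $M(m)=m!\,a_m$. There are at most $2^j$ choices for a component on $j$ given vertices, so $M(m)\le(2m)^m$. Partitions of $[m]$ into parts of size about $\log m$ show that $M(m)\ge m^{(1-o(1))m}$. The second assertion again follows from Theorem~\ref{main} and~\eqref{turan}.
\end{proof}

\section{Conclusion}\label{s:conc}
For odd $k$, the bound on the exceptional proportion in Theorem~\ref{main} is best possible up to the value of $c$. Indeed, take one edge $e$ disjoint from $L$, together with any set of edges that meet $L$ and avoid $e$. This gives $2^{\Phi-O(n^{r-2})}$ members of $\Forb_r(n,C^r_k)$, almost none of which has $\ell$ vertices meeting every edge.

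Two problems remain. First, how large must $m$ be for the structure in Theorem~\ref{main} to be typical among the $C^r_k$-free $r$-graphs with exactly $m$ edges? Second, Theorem~\ref{maximal} gives nothing beyond the trivial bound when $j=r-1$ and $\ex_r(n,H)=\Theta(n^{r-1})$, and our treatment of $C^3_k$ relies on the structure of cycles. It would be interesting to know which $r$-graphs $H$ of this kind satisfy $|\Forb_r(n,H)|=2^{(1+o(1))\ex_r(n,H)}$.

\end{document}
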